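\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\PP{\mathbb{P}}
\def\cI{\mathcal{I}}
\def\cU{\mathcal{U}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}

\begin{document}

\begin{center}
{\LARGE Asymptotic Lines of Generic Surfaces,}

\vspace{.15cm}
{\LARGE Monotone Deformations and Limit Cycles.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the global behavior of the asymptotic lines of closed oriented surfaces immersed in $\R^3$. We prove that the immersions satisfying the structural stability conditions of Garcia, Gutierrez and Sotomayor are dense in the $C^\infty$ topology. Thus, on an open and dense set of surfaces, the asymptotic lines have finitely many cycles and no nontrivial recurrence, even when they are continued through their cusps on the parabolic curve. The two families of asymptotic lines form a single flow, and every deformation of the surface acts on both of them. We show that a localized deformation of a generic surface can displace each family monotonically, in directions prescribed independently. The obstruction to be avoided is the classical equation of projectively deformable surfaces.
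\end{abstract}

\section{Introduction}

A surface in Euclidean space carries several families of curves defined by its curvature alone, such as the principal lines and the asymptotic lines. Each family solves a differential equation built from the second derivatives of the surface. The local theory of these equations is classical. Their global theory asks where the curves accumulate and which phase portraits are typical. For vector fields on a closed orientable surface, the answer is Peixoto's theorem \cite{P62}: Morse--Smale fields are open and dense. That theorem does not apply to the equations of geometry, because there one may perturb only the surface, and most nearby equations come from no surface.

For a surface written locally as a graph $z=z(x,y)$, the asymptotic lines are the solutions of
\begin{equation}\label{ASYM}
z_{xx}\,dx^2+2z_{xy}\,dx\,dy+z_{yy}\,dy^2=0.
\end{equation}
They form two transverse foliations of the region of negative curvature. At a typical parabolic point, a line of one foliation meets a line of the other in a cusp. Continuing through the cusps gives the \emph{extended} asymptotic lines. An extended line may close up after finitely many cusps, and is then called a \emph{folded} closed line.

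The qualitative theory of such equations was started by Gutierrez and Sotomayor. They gave conditions for the structural stability of principal lines \cite{GS82}, and proved that these conditions are dense in the $C^2$ topology \cite{GS83}. Garcia and Sotomayor obtained $C^2$ density theorems for lines of mean curvature \cite{GaS04}. The obstacle to finer topologies is the elimination of recurrent lines, a difficulty of closing lemma type which is discussed in \cite{SG08}.

For asymptotic lines, parabolic points and closed lines are analyzed in \cite{GaS97}. Garcia, Gutierrez and Sotomayor \cite{GGS99} then gave conditions on parabolic points, closed lines, separatrices and limit sets. They proved that these define a $C^5$-open class of immersions whose asymptotic nets are structurally stable. The condition on limit sets is a real restriction, since dense asymptotic lines exist; see \cite{GGS99} and, for tori in $S^3$, \cite{GaS08}. As far as we know, the density of this class has remained open. We prove it here in every $C^r$ topology, including $r=\infty$.

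Peixoto removes a recurrence by turning the vector field always to the same side inside a flow box, so that the effects of successive passages add up. For asymptotic lines there are two difficulties. The turning angle is a second order differential expression in the deformation, so its sign is not at our disposal. Moreover, a recurrent extended line may cross the deformed region along \emph{both} foliations, and the two kinds of passages may cancel. In Section \ref{FLOW} we describe the flow of the extended lines and the two maps which record a passage. In Section \ref{MONO} we make both maps monotone in the deformation parameter, with any prescribed pair of signs (Theorem \ref{PUSH}). Section \ref{GLOBAL} draws the global consequences.

In short, our results are the following.

\begin{Theorem}\label{SHORT}
Let $M$ be a closed oriented surface.

\noindent 1) The stability conditions of \cite{GGS99} hold on a $C^\infty$ open and dense set of smooth immersions of $M$ into $\R^3$.

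\noindent 2) An immersion in this set has finitely many closed asymptotic lines, regular or folded, and all of them are hyperbolic. In each direction, every extended asymptotic line converges to one of them or to a parabolic point.
\end{Theorem}

Both parts follow from Theorem \ref{MAIN}. The global argument follows Peixoto's scheme of creating saddle connections and then stabilizing separatrices \cite{P62,PM82}. We give it in full, because only two special kinds of perturbation are available. The first displaces a single line, and is analogous to the lifting lemmas of \cite{GS83,GaS04}. The second is Theorem \ref{PUSH}, which is the new ingredient.

\section{The asymptotic flow of a surface}\label{FLOW}

Let $M$ be a closed oriented smooth surface. Let $\cI$ be the space of smooth immersions $\alpha:M\to\R^3$ with the $C^\infty$ topology; it is a separable, metrizable Baire space. We write $II_\alpha$ for the second fundamental form and $K_\alpha$ for the Gaussian curvature, and we put $\HH_\alpha=\{K_\alpha<0\}$ and $\PP_\alpha=\{K_\alpha=0\}$.

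A \emph{Monge chart} is a system of affine coordinates of $\R^3$ in which a piece of the surface is a graph $z(x,y)$. In it $II_\alpha$ is a nonzero multiple of the Hessian $d^2z$. We write $z_{ij}=\partial_x^i\partial_y^jz(0)$.

\subsection{Definition of the flow}

\noindent{\bf The phase space:} Fix an auxiliary metric on $M$. Let $\pi:T^1M\to M$ be the unit tangent bundle, with the contact form $\lambda_\xi=\det(\xi,d\pi\,\cdot)$. Put
\[
\Phi_\alpha(\xi)=II_\alpha(\xi,\xi),\qquad S_\alpha=\Phi_\alpha^{-1}(0),\qquad
\iota_{X_\alpha}(\lambda\wedge d\lambda)=d\Phi_\alpha\wedge\lambda .
\]
The vector field $X_\alpha$ preserves $\Phi_\alpha$, and we restrict it to $S_\alpha$. In a Monge chart with slope $q=dy/dx$, the set $S_\alpha$ has the equation $F:=z_{xx}+2qz_{xy}+q^2z_{yy}=0$, and $X_\alpha$ is a nonzero multiple of the Lie--Cartan field
\begin{equation}\label{LIE}
F_q\,\partial_x+qF_q\,\partial_y-(F_x+qF_y)\,\partial_q .
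\end{equation}
Its orbits project to the extended asymptotic lines. Over $\HH_\alpha$ we have $F_q\neq0$. So there $X_\alpha$ has no zeros, and $\pi|S_\alpha$ is a covering with four sheets, two for each foliation.

\vspace{1ex}
\noindent{\bf The parabolic points:} At a point of $\PP_\alpha$ choose the chart so that $z_{20}=z_{11}=0$. Then $dK_\alpha$ is a positive multiple of $z_{02}(z_{30}\,dx+z_{21}\,dy)$. If it is not zero, the only asymptotic direction is $q=0$, and there
\[
dF=z_{30}\,dx+z_{21}\,dy\neq0 .
\]
The field (\ref{LIE}) equals $-z_{30}\partial_q$, and the derivative of $F_q$ along it is $-2z_{02}z_{30}$. Hence, if $0$ is a regular value of $K_\alpha$, then $S_\alpha$ is a closed smooth surface, and a regular orbit lies over $\PP_\alpha$ only at isolated times. We orient $S_\alpha$ as the boundary of $\{\Phi_\alpha\le0\}$, so that every regular orbit has a left side and a right side.

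\vspace{1ex}
\noindent{\bf The symmetry:} The antipodal map $\xi\mapsto-\xi$ preserves $\Phi_\alpha$ and $\lambda\wedge d\lambda$, and changes the sign of $\lambda$. Therefore it \emph{preserves the orientation of $S_\alpha$ and reverses $X_\alpha$}. No orbit contains both $\xi$ and $-\xi$, since the point halfway in time between them would be its own antipode.

\vspace{1ex}
We will work under the following hypotheses.

\vspace{1ex}
\noindent{\bf (H1)} Zero is a regular value of $K_\alpha$, and every zero of $X_\alpha$ is hyperbolic with distinct eigenvalues.

\vspace{1ex}
\noindent{\bf (H2)} There is no point and no vector $w\neq0$ such that, in a Monge chart, $d^jz(w,\dots,w)=0$ for $j=2,3,4,5$. In particular, the surface contains no straight segment.

\begin{Lemma}\label{LOCAL}
The set $\cU$ of immersions satisfying (H1) and (H2) is open and dense in $\cI$.
\end{Lemma}

This is well known, and we recall the proof in Appendix \ref{APPLOCAL}. For $\alpha'$ near $\alpha\in\cU$, we identify $S_{\alpha'}$ with $S_\alpha$ along a tubular neighborhood. Then $X_{\alpha'}$ is a vector field on a fixed surface, which depends continuously on $\alpha'$ in the $C^\infty$ topology, and smoothly on the parameters of a smooth family.

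A \emph{separatrix} is a branch of the stable or unstable manifold of a saddle; we call it incoming or outgoing accordingly. A \emph{strong separatrix} is a branch of the strong invariant manifold of a node.

\begin{Definition}\label{SIGMA}
We denote by $\Sigma$ the set of $\alpha\in\cI$ such that:

\noindent a) Hypothesis (H1) holds;

\noindent b) every closed orbit of $X_\alpha$ is hyperbolic;

\noindent c) no orbit is a separatrix or a strong separatrix at both of its ends;

\noindent d) each limit set of each orbit is a zero or a closed orbit.
\end{Definition}

These are the conditions of \cite{GGS99}, written for $X_\alpha$. Counting the strong separatrices and asking for distinct eigenvalues can only make the class smaller.

\subsection{The crossing maps}

\noindent{\bf Boxes:} A \emph{box} is a closed square $Q=[-1,1]^2$ of a chart $(u,v)$ in $\HH_\alpha$ whose coordinate curves are asymptotic lines, and which lies in one Monge chart. Every point of $\HH_\alpha$ is the center of arbitrarily small boxes. In a box, $\alpha_{uu}$ and $\alpha_{vv}$ are tangent to the surface, so
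\begin{equation}\label{GAUSS}
\alpha_{uu}=a\,\alpha_u+\beta\,\alpha_v,\qquad
\alpha_{vv}=\gamma\,\alpha_u+b\,\alpha_v,\qquad
d^2z=2m\,du\,dv,\quad m\neq0 .
\end{equation}
An arc of a $u$-curve on which $\beta\equiv0$ is a straight segment. So, under (H2), $\beta$ vanishes identically on no arc of a $u$-curve, and $\gamma$ on no arc of a $v$-curve.

\vspace{1ex}
\noindent{\bf Deformations:} Given a smooth function $\phi$ supported in the interior of $Q$, let $\alpha_t$ be the immersion obtained by replacing $z$ with
\[
z+th,\qquad h=2m\phi .
\]
For small $t$, the lines of the first foliation of $\alpha_t$ go from the side $u=-1$ to the side $u=1$. They define an increasing diffeomorphism $v\mapsto P^1_t(v)$ of $[-1,1]$. The second foliation defines $u\mapsto P^2_t(u)$ in the same way. These are the \emph{crossing maps}, and both are the identity at $t=0$. Over $Q$ we identify $S_{\alpha_t}$ with $S_\alpha$ along the fibres of $\pi$. Then $X_t:=X_{\alpha_t}$ differs from $X_\alpha$ only in the four lifts of $Q$.

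\vspace{1ex}
\noindent{\bf Drift:} An orbit crosses a lift of $Q$ according to one of the maps $P^i_t$ or its inverse. The \emph{drift} of the crossing is the $t$-derivative of its exit point, the entrance point being fixed, counted positively to the left of the flow. Passing to the antipodal lift inverts the map and also exchanges left and right. Hence there are signs $\varepsilon_1,\varepsilon_2$ such that
\begin{equation}\label{DRIFT}
\text{on both lifts of the $i$-th foliation, the drift has the sign of }\varepsilon_i\,\partial_tP^i_t .
\end{equation}

\section{Monotonicity properties of the crossing maps}\label{MONO}

We first compute the variation of the crossing maps, which is enough to displace one orbit. Then we construct deformations whose drift has the same sign for all orbits, in all four lifts, and for a whole interval of parameters.

\subsection{The first variation}

\begin{Proposition}\label{FIRST}
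At $t=0$ we have $\partial_tP^i_t=D_i\phi$, where
\[
D_1\phi(v)=\int_{-1}^1(\beta\phi_v-\beta_v\phi)\,du,\qquad
D_2\phi(u)=\int_{-1}^1(\gamma\phi_u-\gamma_u\phi)\,dv .
\]
\end{Proposition}

\begin{proof}
Let $h_{11},h_{12},h_{22}$ be the components, in the frame $\partial_u,\partial_v$, of the Hessian of $h$ with respect to $(x,y)$. By (\ref{GAUSS}), $h_{11}=h_{uu}-ah_u-\beta h_v$. The slope $f=dv/du$ of the first foliation of $\alpha_t$ is the small root of
\[
th_{11}+2(m+th_{12})f+th_{22}f^2=0 .
\]
Therefore
\begin{equation}\label{SLOPE}
f=tL+t^2R,\qquad L=-\frac{h_{11}}{2m},
\end{equation}
where $R$ is a quadratic form in $h_{11},h_{12},h_{22}$ with coefficients smooth in $(t,u,v)$. So $\partial_tP^1_t=\int L\,du$ at $t=0$.

We claim that $w=1/m$ satisfies
\begin{equation}\label{CONORMAL}
(w_u+aw)_u=\beta_vw-\beta w_v .
\end{equation}
Describe a covector of $\R^3$ by its values on the basis $\alpha_u,\alpha_v,\alpha_{uv}$, and let $\nu=(0,0,1)$. From (\ref{GAUSS}),
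\[
\alpha_{uuv}=(a_v+\beta\gamma)\alpha_u+(\beta_v+\beta b)\alpha_v+a\,\alpha_{uv},
\]
and symmetrically for $\alpha_{uvv}$. Differentiating the relations which define $\nu$ gives $\nu_u=(0,-1,-a)$ and $\nu_v=(-1,0,-b)$. Thus $\nu_u+a\nu=(0,-1,0)$, and one more differentiation gives
\[
(\nu_u+a\nu)_u=(\beta,\,0,\,\beta_v+\beta b)=\beta_v\nu-\beta\nu_v .
\]
Let $e$ be the constant vector $\partial_z$. Since $\alpha_{uv}-me$ is tangent to the surface, $\nu(e)=w$. Evaluating the last identity on $e$ proves (\ref{CONORMAL}).

Now integrate by parts and use $wh=2\phi$:
\[
\int L\,du=-\frac12\int\big[(w_u+aw)_u\,h-\beta wh_v\big]du
=\frac12\int\big[\beta(wh)_v-\beta_v\,wh\big]du=D_1\phi .
\]
The second foliation is symmetric.
\end{proof}

\begin{Lemma}\label{MOVE}
Let $\alpha\in\cU$. Let $\Gamma\subset S_\alpha$ be a compact set which is a finite union of zeros, compact arcs of orbits, and half-orbits converging to zeros. Let $c\subset\Gamma$ be an arc of a regular orbit.

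\noindent i) There is an interior point $\xi$ of $c$ such that $p=\pi(\xi)$ lies in $\HH_\alpha$ and $\Gamma\cap\pi^{-1}(p)\subset\{\xi,-\xi\}$.

\noindent ii) If $Q$ is a small box centered at $p$, then $\Gamma$ meets the lifts of $Q$ only along the crossings through $\xi$ and $-\xi$. Some deformation supported in $Q$ gives both of these crossings a positive drift at $t=0$.
\end{Lemma}

\begin{proof}
Take a short compact subarc $c'$ of $c$ over $\HH_\alpha$. Since the zeros lie over $\PP_\alpha$, the part of $\Gamma$ over $\pi(c')$ is contained in finitely many compact arcs of orbits. At points belonging to the other foliation, their projections are transverse to $\pi(c')$. So there are finitely many such points, and $i)$ follows.

The first assertion of $ii)$ follows by compactness. For the second, say that $c$ projects to $v=0$. If $\phi=v\rho(u)$ near $v=0$, then $D_1\phi(0)=\int\beta(u,0)\rho(u)\,du$. By (H2) this can be given either sign, and we conclude by (\ref{DRIFT}).
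\end{proof}

When we apply this deformation with a small $t>0$ or $t<0$, we say that we \emph{move $c$ to the left or to the right, relative to $\Gamma$}.

\subsection{Monotone deformations}

The operators $D_1$ and $D_2$ need not be independent. For functions $V(v)$ and $U(u)$, integration by parts gives
\begin{equation}\label{DUAL}
\int V\,D_1\phi\,dv+\int U\,D_2\phi\,du=-\iint E\,\phi\,du\,dv,
\end{equation}
where
\begin{equation}\label{CARTAN}
E=\beta V'+2\beta_vV+\gamma U'+2\gamma_uU .
\end{equation}
Up to the sign of $U$, the equation $E=0$ is the classical condition for a surface to admit a projective deformation \cite{C20}. A solution with $\varepsilon_1V>0$ and $\varepsilon_2U>0$ forces every nonzero first order drift to change sign. This is why we introduce a third hypothesis, relative to an open set $W\subset M$.

\vspace{1ex}
\noindent{\bf (H3)} On every open coordinate rectangle of a box contained in $W$, the only smooth solution of $E=0$ is $U=V=0$.

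\begin{Lemma}\label{GENERIC}
Let $\alpha\in\cI$ and let $W\subset M$ be open. Then $\alpha$ is a limit of immersions which satisfy (H3) in $W$ and have the same infinite jet as $\alpha$ at every point of $M\setminus W$.
\end{Lemma}

The proof is a dimension count, given in Appendix \ref{APPGENERIC}. The main result of this section is the following.

\begin{Theorem}\label{PUSH}
Let $\alpha\in\cU$ satisfy (H3) in $W$, let $Q\subset W$ be a box, and let $\varepsilon_1,\varepsilon_2$ be any two signs. There are a deformation supported in $Q$ and a number $t_0>0$ such that, for $|t|\le t_0$ and $i=1,2$,
\[
\varepsilon_i\,\partial_tP^i_t\geq0\ \text{ on }[-1,1],\qquad
\varepsilon_i\,\partial_tP^i_t(0)>0 .
\]
\end{Theorem}

We first solve the linear problem approximately. We write $C_0(A)$ for the space of continuous functions on an open interval $A$ which tend to zero at its ends.

\begin{Lemma}\label{RANGE}
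Under the hypotheses of Theorem \ref{PUSH}, let $A\times B\subset Q$ be an open rectangle. The map $\phi\mapsto(D_1\phi,D_2\phi)$ from $C_c^\infty(A\times B)$ to $C_0(B)\times C_0(A)$ has dense range.
\end{Lemma}

\begin{proof}
Otherwise, by the theorems of Hahn--Banach and Riesz, the range is annihilated by a nonzero pair of finite signed measures, $V$ on $B$ and $U$ on $A$. By (\ref{DUAL}), they solve $E=0$ in the sense of distributions.

Fix $v_0\in B$. By (H2) there is $\rho\in C_c^\infty(A)$ such that $k(v)=\int\rho\beta\,du$ does not vanish at $v_0$. Testing $E=0$ against $\rho(u)$ gives
\[
kV'+2k'V=g,\qquad
g(v)=-\big\langle\gamma(\cdot,v)U'+2\gamma_u(\cdot,v)U,\ \rho\big\rangle .
\]
The function $g$ is smooth and $(k^2V)'=kg$, so $V$ is smooth near $v_0$. Hence $V$ is smooth on $B$, and by symmetry $U$ is smooth on $A$. This contradicts (H3).
\end{proof}

Near the edge of the support the first variation tends to zero, so it may fail to dominate the error in Lemma \ref{RANGE} and the terms of order $t^2$. There we solve the linear problem exactly, with a profile which is a fourth power.

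\begin{proof}[Proof of Theorem \ref{PUSH}]
{\bf Step 1: the edges.} For some $v_+\in(\frac12,1)$, the functions $\beta(\cdot,v_+)$ and $\beta_v(\cdot,v_+)$ are linearly independent on $(-\frac12,\frac12)$. If not, by (H2) we would have $\beta_v=\ell(v)\beta$ on $(-\frac12,\frac12)\times(\frac12,1)$, where $\ell=\int\beta\beta_v\,du/\int\beta^2du$ is smooth. Then $V=\exp(-2\int\ell)$ and $U=0$ would contradict (H3). Choose $v_-\in(-1,-\frac12)$ in the same way.

By independence, there are two test functions on $(-\frac12,\frac12)$ whose integrals against $\beta(\cdot,v)$ and $\beta_v(\cdot,v)$ form an invertible matrix for $v$ near $v_+$. The same holds near $v_-$. Taking linear combinations and cutting off in $v$, we get a smooth function $\eta_1(u,v)$, supported in $|u|\le\frac12$, such that
\[
\int\beta\eta_1\,du=0,\qquad -2\int\beta_v\eta_1\,du=1\qquad\text{for $v$ near $v_\pm$.}
\]
Since $D_1\phi=\frac{d}{dv}\int\beta\phi\,du-2\int\beta_v\phi\,du$, every smooth $\chi(v)$ satisfies
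\begin{equation}\label{EDGE}
D_1(\chi\eta_1)=\chi\qquad\text{near }v_\pm .
\end{equation}
Exchanging the two foliations, we obtain $u_\pm$ and a function $\eta_2$, supported in $|v|\le\frac12$, with the corresponding property for $D_2$.

\vspace{1ex}
\noindent{\bf Step 2: the interior.} Let $\zeta_1(v)$ and $\zeta_2(u)$ be smooth nonnegative functions, positive exactly on $(v_-,v_+)$ and $(u_-,u_+)$ respectively. Put
\[
\phi_0=\varepsilon_1\zeta_1^4\eta_1+\varepsilon_2\zeta_2^4\eta_2,\qquad
e_i=\varepsilon_i\zeta_i^4-D_i\phi_0 .
\]
The second term of $\phi_0$ vanishes for $|v|\geq\frac12$. So, by (\ref{EDGE}), the support of $e_1$ lies in an open interval $B$ with $\overline B\subset(v_-,v_+)$. Likewise the support of $e_2$ lies in an open interval $A$ with $\overline A\subset(u_-,u_+)$.

The functions $\zeta_1$ and $\zeta_2$ have positive minima on $\overline B$ and $\overline A$. Hence Lemma \ref{RANGE} gives $\phi_1\in C^\infty_c(A\times B)$ with $|D_i\phi_1-e_i|\le\frac14\zeta_i^4$ everywhere. The function $\phi=\phi_0+\phi_1$ is supported in $[u_-,u_+]\times[v_-,v_+]$, and
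\begin{equation}\label{LINEAR}
\varepsilon_iD_i\phi\geq\tfrac34\,\zeta_i^4,\qquad i=1,2 .
\end{equation}
Moreover, $\phi$ is the product of $\zeta_1^4$ with a smooth function, because each of its three terms either has this form or has compact support in $\{\zeta_1>0\}$. In the same way, it is the product of $\zeta_2^4$ with a smooth function.

\vspace{1ex}
\noindent{\bf Step 3: the nonlinear terms.} Write $\zeta=\zeta_1$. By Step 2, $h_{11}$ is a smooth multiple of $\zeta^3$, and $h_{12},h_{22}$ are smooth multiples of $\zeta^2$. So (\ref{SLOPE}) reads
\[
f=tL+t^2\zeta^4G_2,\qquad L=\zeta^3G_1,
\]
with $G_1,G_2$ smooth. Let $v(u)$ solve $v'=f$ with $v(-1)=v_0$, and put $\zeta_0=\zeta(v_0)$. The constants below do not depend on $v_0$ or on small $t$.

From $|(\zeta\circ v)'|\le C\,\zeta\circ v$ we get $\zeta(v(u))\le C\zeta_0$, and then $|v(u)-v_0|\le C|t|\zeta_0^3$. The bound on $\zeta$ holds on the whole interval between $v_0$ and $v(u)$, since the solution covers it. Consequently, along the solution,
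\[
f_v=O(|t|\zeta_0^2),\qquad f_t=L(u,v_0)+O(|t|\zeta_0^4),\qquad L(u,v_0)=O(\zeta_0^3).
\]
The variational equation and Proposition \ref{FIRST} now give
\[
\partial_tP^1_t(v_0)=\int_{-1}^1\exp\Big(\int_u^1f_v\Big)f_t\,du
=D_1\phi(v_0)+O(|t|\zeta_0^4).
\]
By (\ref{LINEAR}), $\varepsilon_1\partial_tP^1_t\geq\frac12\zeta_1^4$ for small $t$. The same argument gives $\varepsilon_2\partial_tP^2_t\geq\frac12\zeta_2^4$. Finally, $\zeta_i(0)>0$.
\end{proof}

With the signs of (\ref{DRIFT}), we call the result a \emph{monotone deformation}. Every crossing of each of the four lifts has nonnegative drift, and the central crossings have positive drift.

\section{Global dynamics of generic surfaces}\label{GLOBAL}

Section \ref{CAPTURE} divides the outgoing separatrices into two classes. Section \ref{RESULTS} deduces the density theorem from Proposition \ref{KEY}, which is then proved in Section \ref{PROOFKEY}.

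We use three classical facts about smooth flows on closed oriented surfaces; see \cite{S63,PM82}.

\vspace{1ex}
\noindent(F1) A minimal set is a zero, a closed orbit, or a whole component of the surface, which is then a torus (Schwartz).

\vspace{1ex}
\noindent(F2) If the $\omega$-limit set of a nonclosed orbit contains a closed orbit, then it equals that closed orbit, which is approached monotonically from one side.

\vspace{1ex}
\noindent(F3) A nonclosed orbit which meets a transverse arc twice meets a simple closed transversal. (Close up the orbit between two consecutive intersections by a piece of the arc, and tilt it inside a thin flow box.)

\subsection{The captured and the free separatrices}\label{CAPTURE}

Let $\alpha\in\cU$ and let $\varphi_\tau$ be the flow of $X_\alpha$.

\begin{Definition}
A \emph{trap} is a compact transverse arc $T$ with a continuous function $\tau:T\to(0,\infty)$ such that the return map $x\mapsto\varphi_{\tau(x)}(x)$ sends $T$ into its interior. An orbit is \emph{captured} if it converges to a sink or meets the interior of a trap. An outgoing separatrix which is not captured is \emph{free}.
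\end{Definition}

The return map of a trap is increasing, so the iterates of each point converge to a fixed point. Hence the $\omega$-limit set of a captured orbit is a sink or a closed orbit. Sinks and traps persist under perturbation. Therefore \emph{being captured is an open condition in the point and the immersion jointly}.

A \emph{connection} is an orbit going from a saddle to a saddle; it is always free. The orbits just to the left of an incoming separatrix leave the saddle just to the left of an outgoing one, which we call its \emph{left continuation}. The other outgoing separatrix is its right continuation. A \emph{circuit} is a cyclic sequence of distinct connections in which each one is the left continuation of the preceding one, or each one is its right continuation.

\begin{Lemma}\label{LIMIT}
Let $\alpha\in\cU$. Suppose that no separatrix is free, and that every component of $S_\alpha$ without zeros contains a closed orbit. Then condition d) holds.
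\end{Lemma}

\begin{proof}
By the antipodal symmetry, it is enough to consider an $\omega$-limit set $\Omega$. If $\Omega$ contains a sink or a source, it is that point. If it contains a saddle and another point, it contains an outgoing separatrix. This separatrix is captured, so by openness the orbit is captured too, and $\Omega$ cannot contain a saddle. Finally, if $\Omega$ contains no zero, it contains a closed orbit by (F1) and the hypothesis. It then equals this orbit by (F2).
\end{proof}

\subsection{Principal results on the global dynamics}\label{RESULTS}

\begin{Proposition}\label{KEY}
The hypotheses of Lemma \ref{LIMIT} hold on an open and dense subset of $\cU$.
\end{Proposition}

Before proving this proposition, we show how it gives the theorem.

\begin{Lemma}\label{KS}
Conditions b) and c) hold on a residual subset of $\cU$.
\end{Lemma}

\begin{proof}
Let $c$ be a closed orbit of $X_{\alpha_0}$, and let $P_\alpha$ be the return map on a short compact transverse arc $J$ through a point of $c$. Lemma \ref{MOVE}, with $\Gamma=c$, gives a deformation $\alpha_0+t\eta$. After shrinking $J$, the derivative of $P_{\alpha+t\eta}(x)$ at $t=0$ is nonzero for all $x\in J$ and all $\alpha$ in a neighborhood $\cN$ of $\alpha_0$. By Sard's theorem, for each $\alpha\in\cN$ and almost every small $t$, zero is a regular value of $x\mapsto P_{\alpha+t\eta}(x)-x$. So the set of $\alpha\in\cN$ for which $P_\alpha$ has a nonhyperbolic fixed point in $J$ is relatively closed and nowhere dense.

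The triples consisting of an immersion in $\cU$, a periodic point and its least period form a separable metrizable space. Each pair $(\cN,J)$ accounts for a neighborhood of one triple. Countably many pairs therefore account for all triples, and b) is residual.

For c), cover $\cU$ by countably many open sets on which the zeros and their local invariant manifolds vary continuously. Mark each separatrix and each strong separatrix where it first leaves a small fixed ball around its zero. Let $y_\alpha$ be an outgoing mark and $y'_\alpha$ an incoming one. For each $n$, the condition
\[
\varphi_\tau(y_\alpha)=y'_\alpha\quad\text{for some }\tau\in[0,n]
\]
is closed. When it holds, move the arc between the marks, relative to the closure of its orbit. The marks do not change. The new orbit misses $y'_\alpha$ near the time $\tau$ by construction, and at the other times of $[0,n]$ by compactness. So the condition is nowhere dense, and c) is residual.
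\end{proof}

\begin{Theorem}\label{MAIN}
For every closed oriented surface $M$, the set $\Sigma$ is open and dense in $\cI$. For $\alpha\in\Sigma$, the field $X_\alpha$ is Morse--Smale; in particular, it has finitely many closed orbits.
\end{Theorem}

\begin{proof}
By Lemmas \ref{LOCAL}, \ref{LIMIT} and \ref{KS} and Proposition \ref{KEY}, the set $\Sigma$ is residual, hence dense.

Let $\alpha\in\Sigma$, and suppose that infinitely many closed orbits accumulate at a point $\xi$. By b), $\xi$ is not in the basin of a sink, a source or a closed orbit, in either time direction. By d), its orbit converges to a saddle. The closed orbits then accumulate on an outgoing separatrix of that saddle. By b), c) and d), this separatrix lies in the basin of a sink or of an attracting closed orbit, which is a contradiction. So there are finitely many closed orbits.

On a closed surface, this finiteness together with a)--d) implies that $X_\alpha$ is Morse--Smale, and Morse--Smale fields form a $C^1$-open set \cite[Chapter 4]{PM82}. Hypothesis (H1) is open as well. Finally, at its other end a strong separatrix lies in the basin of a node, a focus or a closed orbit, and off the strong manifolds there. This is also an open condition, so $\Sigma$ is open.
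\end{proof}

Projecting by $\pi$ gives Theorem \ref{SHORT}. Real analytic immersions are dense in $\cI$, and smooth immersions are dense among those of class $C^r$. Hence every $C^r$ immersion, $1\le r\le\infty$, is a $C^r$ limit of real analytic immersions in $\Sigma$. By \cite{GGS99}, their asymptotic nets are structurally stable.

\subsection{Proof of Proposition \ref{KEY}}\label{PROOFKEY}

Theorem \ref{PUSH} is used only through the following lemma.

\begin{Lemma}\label{SWEEP}
Let $\alpha_t$, $|t|\le t_0$, be a monotone deformation in a box $Q$. Let $o$ be the midpoint of the exit side of one of the lifts of $Q$, and let $y\in S_\alpha$ be a point which is not over the interior of $Q$. Suppose that

\noindent i) the forward $X_0$-orbit of $y$ accumulates on $o$;

\noindent ii) for every $t$, the forward $X_t$-orbit of $y$ crosses some closed transversal of $X_t$ infinitely often.

\noindent Then, for some $t$, the $X_t$-orbit of $y$ reaches $o$ in positive time.
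\end{Lemma}

\begin{proof}
Suppose not. Use on the exit side the coordinate which vanishes at $o$ and increases to the left. After decreasing $t_0$, there are $\delta,\kappa>0$ such that every crossing ending in $(-\delta,\delta)$ has drift at least $\kappa$. By $i)$, the $X_0$-orbit of $y$ meets the exit side at a point $x_0$ with $0<|x_0|<\min(\delta,\kappa t_0)$. We assume $x_0<0$ and use positive $t$; the other case is symmetric.

By the implicit function theorem, this intersection continues as a smooth function $x(t)\in(-\delta,0)$, reached at a time $\tau(t)$, on a maximal interval of parameters with endpoints $0$ and $t^*$. Let $c_t$ be the arc of orbit from $y$ to $x(t)$. Transport along orbits preserves left and right. So, by the chain rule, $x'(t)$ is a sum of the drifts of the crossings of $c_t$ with positive coefficients, and the coefficient of the last crossing is $1$. Thus $x'(t)\geq\kappa$, and $t^*\le|x_0|/\kappa<t_0$.

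The times $\tau(t)$ are bounded below, since $c_t$ contains a crossing. Suppose that they are bounded above along a sequence tending to $t^*$. Then the $X_{t^*}$-orbit of $y$ reaches a point of $[x_0,0]$ at a limit time, and this point is not $o$ by assumption. The implicit function theorem, with its uniqueness statement, continues $x(t)$ beyond $t^*$. This is impossible, so $\tau(t)\to\infty$ as $t\to t^*$.

Let $C$ be the closed transversal given by $ii)$ for $t^*$. On a thin closed annulus around $C$, take a transverse coordinate $g$ with $dg(X_{t^*})>0$. Let $\vartheta=\rho(g)\,dg$, where $\rho\geq0$ has integral $1$ and is supported in the interior. Extended by zero, $\vartheta$ is a closed form, and $\vartheta(X_t)\geq0$ for $t$ near $t^*$. Its integral along the forward $X_{t^*}$-orbit of $y$ is infinite. Since $\tau(t)\to\infty$, continuity on bounded time intervals gives $\int_{c_t}\vartheta\to\infty$.

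On the other hand, the arcs $c_t$ form a smooth homotopy with fixed initial point. By Stokes' formula,
\[
\int_{c_t}\vartheta=\int_{c_0}\vartheta+\int_{[x_0,x(t)]}\vartheta ,
\]
which is bounded. This is a contradiction.
\end{proof}

Take any nonempty open subset of $\cU$, small enough for the zeros and separatrices to be labeled continuously on it. Choose in it an immersion with the largest number of captured outgoing separatrices. By openness, this immersion has a neighborhood $\cO$ on which the set of captured outgoing separatrices is constant. Thus \emph{no perturbation within $\cO$ captures a free separatrix}.

\begin{Lemma}\label{RIGID}
For every $\alpha\in\cO$:

\noindent i) no free separatrix accumulates on a closed orbit;

\noindent ii) both continuations of a connection are free;

\noindent iii) there is no circuit.
\end{Lemma}

\begin{proof}
$i)$ Otherwise, by (F2), a free separatrix $s$ meets a transversal to a closed orbit $c$ at points $x_n\downarrow0$, where $0\in c$ and $P(x_n)=x_{n+1}$ for the return map $P$. Move $c$ slightly so that $P(0)>0$. Then $[0,x_1]$ is a trap, and $s$ still meets its interior near $x_2$. This contradicts the choice of $\cO$.

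$ii)$ Suppose that the left continuation $s'$ of a connection $s$ is captured. Move $s$ to the left, relative to its closure. As the deformation tends to zero, the new separatrix passes arbitrarily close to a given point of $s'$. By openness it is captured, a contradiction. The right side is symmetric.

$iii)$ Consider a circuit, and a transversal at a point $0$ of one of its connections $s$. On the side of the continuations, the return map $P$ is defined on an interval $(0,r]$. The antipodal image of the circuit is a circuit with return map $P^{-1}$, so we may assume $P(r)\le r$. If $P(r)=r$, move the closed orbit through $r$, relative to its union with the circuit. This keeps the circuit and gives $P(r)<r$.

Say that the side in question is the left one. Move to the left an arc of $s$ preceding the point $0$, relative to the circuit. Now $s$ meets the transversal at a small $x>0$. The only other connection of the circuit which may be affected is the antipode of $s$, and it is moved to the left as well. So each outgoing separatrix of the former circuit coincides with the next incoming one or passes to its left. It follows that the new return map $\widetilde P$ is defined on $(0,r]$ and satisfies $\widetilde P>x$. We still have $\widetilde P(r)<r$. Thus $[x/2,r]$ is a trap which captures $s$, a contradiction.
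\end{proof}

\begin{Lemma}\label{ACCUM}
Let $\alpha\in\cO$ and let $s$ be a free separatrix which is not a connection. Then $\omega(s)$ contains an incoming separatrix $s'$ which is not a connection. Moreover, $s$ crosses some closed transversal infinitely often.
\end{Lemma}

\begin{proof}
The set $\omega(s)$ contains no sink and no source. By Lemma \ref{RIGID} it contains no closed orbit. The component of $S_\alpha$ containing $s$ has a zero, so it is not minimal. By (F1), $\omega(s)$ contains a saddle. Since $s$ does not converge to it, $s$ accumulates on one of its incoming separatrices from a definite side, say the left.

If this separatrix is a connection, follow the nearby arcs of $s$ backwards past its initial saddle. They accumulate from the left on the incoming separatrix of which it is the left continuation. There is no circuit, so after finitely many steps we reach an incoming separatrix $s'\subset\omega(s)$ which is not a connection.

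The backward limit set of $s'$ is connected. It is not a saddle, and it is not a source because it lies in $\omega(s)$. So it contains a regular point, and $s'$ meets a transverse arc twice. By (F3), $s'$ meets a closed transversal. Since $s'\subset\omega(s)$, the separatrix $s$ crosses it infinitely often.
\end{proof}

\begin{proof}[Proof of Proposition \ref{KEY}]
{\bf Step 1: there is no free separatrix.} Suppose that there is one. Choose $\alpha\in\cO$ with the largest possible number of connections, and let $\Gamma$ be the union of their closures. By Lemma \ref{GENERIC}, we may assume that (H3) holds in $W=M\setminus\pi(\Gamma)$. Indeed, that perturbation keeps the connections in $\Gamma$, and by maximality it creates no others.

Start from a free separatrix, and take left continuations for as long as we meet connections. By Lemma \ref{RIGID}, we reach a free separatrix $s$ which is not a connection. Let $s'\subset\omega(s)$ be given by Lemma \ref{ACCUM}.

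Apply Lemma \ref{MOVE} to the union of $\Gamma$ with the closure of a forward half of $s'$, and to an arc of that half. The set $\Gamma$ is invariant under the antipodal map and disjoint from $s'$, and $s'$ contains no pair of antipodal points. We therefore obtain a box $Q\subset W$ with the following property: $s'$ crosses one lift of $Q$ through its center, leaves it at the midpoint $o$ of the exit side, and never returns over $Q$.

Take a monotone deformation $\alpha_t$ in $Q$, with $t_0$ so small that it stays in $\cO$. It preserves the connections in $\Gamma$, so by maximality there are no others. Hence the separatrix $s_t$ of $X_t$ corresponding to $s$ is free and is not a connection. By Lemma \ref{ACCUM}, it crosses a closed transversal infinitely often.

Choose $y\in s$ so close to the initial saddle that its backward orbit avoids the lifts of $Q$. Then $y\in s_t$ for all $t$, and $o\in\omega(s)$. By Lemma \ref{SWEEP}, some $s_t$ passes through $o$. The forward orbit of $o$ has not changed, so $s_t$ is a connection. This is a contradiction.

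\vspace{1ex}
\noindent{\bf Step 2: the components without zeros.} Let $S$ be such a component. We first show that some immersion of $\cO$ has a closed orbit in $S$. If not, by (F1) the flow on $S$ is minimal for every immersion of $\cO$. By (F3), every orbit then crosses a closed transversal infinitely often. Take $\alpha\in\cO$ satisfying (H3) in $M$, and a monotone deformation in a box with a lift in $S$. Lemma \ref{SWEEP}, with $y=o$, gives a closed orbit, a contradiction.

Let $c$ be a closed orbit in $S$, with return map $P$ and $P(0)=0$, and take a small $r>0$. If $P(r)=r$, move the closed orbit through $r$, relative to its union with $c$. For small $r$ this orbit is not the antipode of $c$, so $c$ is unchanged. Thus we may assume $P(r)\neq r$. Now move $c$ slightly, so that $P(0)$ and $P(r)-r$ have opposite signs. This is an open condition, and it forces a fixed point of $P$.

Hence $S$ contains a closed orbit for all immersions in a nonempty open subset of $\cO$. Treating the finitely many components in turn, we obtain a nonempty open subset of $\cO$ on which the hypotheses of Lemma \ref{LIMIT} hold. Since $\cO$ was found in an arbitrary small open subset of $\cU$, the proposition is proved.
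\end{proof}

\section{Conclusion}

Together with the stability theorem of \cite{GGS99}, Theorem \ref{MAIN} shows that closed oriented surfaces with structurally stable asymptotic nets are dense in every $C^r$ topology. Recurrent asymptotic lines can always be removed by a deformation which is small with all its derivatives.

The reason is local. The first variations of the two crossing maps depend only on the projective coefficients $\beta$ and $\gamma$, and the linear relations between them are the solutions of $E=0$. A generic surface has no such solution, so one function of two variables controls both foliations. The fourth power profile turns this first order control into monotonicity on a fixed interval of parameters. This is needed because a recurrent line crosses the box an unbounded number of times.

We have not shown that the conditions of Definition \ref{SIGMA} are necessary for stability, nor that a given recurrent line can be closed. We have also used the orientation of $M$ to give the flow a left and a right side, so the argument does not cover nonorientable surfaces.

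\section{Appendix: Some technical proofs.}

We use Thom's transversality theorem \cite{GG73} in the following form: for a residual set of smooth maps defined on a surface, the jet avoids a given countable union of submanifolds of codimension at least $3$.

\subsection{Proof of Lemma \ref{LOCAL}}\label{APPLOCAL}

Both hypotheses are open, by compactness. The failure of (H2) imposes four independent equations on the $5$-jet, with one free direction, so it has codimension at least $3$. A critical point of $K_\alpha$ in $\PP_\alpha$ is either a point with $d^2z=0$, or a parabolic point with $z_{30}=z_{21}=0$. Each case has codimension $3$.

Away from these cases, a zero of $X_\alpha$ lies over a parabolic point with $z_{30}=0$ and $z_{02}z_{21}\neq0$, a condition of codimension $2$. There $(x,q)$ are coordinates on $S_\alpha$, and $y$ vanishes to second order. The linear part of (\ref{LIE}) is
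\[
\begin{pmatrix}2z_{21}&2z_{02}\\-z_{40}&-3z_{21}\end{pmatrix}.
\]
Its trace is $-z_{21}\neq0$, its determinant is $2z_{02}z_{40}-6z_{21}^2$, and its discriminant is $25z_{21}^2-8z_{02}z_{40}$. So (H1) fails only for two values of $z_{40}$, which again has codimension $3$. \hfill$\Box$

\subsection{Proof of Lemma \ref{GENERIC}}\label{APPGENERIC}

\noindent{\bf Step 1: invariance.} The coefficients $\beta,\gamma$ are unchanged by affine maps of $\R^3$. Two asymptotic charts differ locally by $\tilde u=\tilde u(u)$, $\tilde v=\tilde v(v)$, and possibly by an exchange of the variables, under which (\ref{CARTAN}) is symmetric. We have $\tilde\beta=\beta\,\tilde v'/(\tilde u')^2$ and $\tilde\gamma=\gamma\,\tilde u'/(\tilde v')^2$. Setting $\tilde U=U/(\tilde u')^2$ and $\tilde V=V/(\tilde v')^2$ gives
\[
\tilde E=E/(\tilde u'\tilde v')^2 .
\]
So, if (H3) fails, there is a point of $W$ such that, in every asymptotic chart centered there, $E=0$ has a local solution with $(U(0),V(0))\neq(0,0)$.

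\vspace{1ex}
\noindent{\bf Step 2: the jets of $\beta$ and $\gamma$.} At a point of $\HH_\alpha$ take a Monge chart with $z=xy+O(3)$. The two foliations have slopes $dy/dx=q_1$ and $dx/dy=q_2$, which are analytic functions of $d^2z$ and vanish at the origin. Define an asymptotic chart by
\[
v_x+q_1v_y=0,\quad v(0,y)=y,\qquad u_y+q_2u_x=0,\quad u(x,0)=x .
\]
Its inverse $\mathbf x=(x,y)$ satisfies $\mathbf x=(u,v)+O(2)$. By induction, the derivatives of order $n$ of $\mathbf x$ at the origin are polynomials in the $z_{ij}$ with $i+j\le n+1$. Differentiating $d^2z(\mathbf x_u,\mathbf x_u)=0$ in $u$, and $d^2z(\mathbf x_v,\mathbf x_v)=0$ in $v$, gives
\[
\beta=-\frac{d^3z(\mathbf x_u,\mathbf x_u,\mathbf x_u)}{2\,d^2z(\mathbf x_u,\mathbf x_v)},\qquad
\gamma=-\frac{d^3z(\mathbf x_v,\mathbf x_v,\mathbf x_v)}{2\,d^2z(\mathbf x_u,\mathbf x_v)} .
\]
Therefore $\partial_u^i\partial_v^j\beta(0)=-\frac12z_{i+3,j}$ and $\partial_u^i\partial_v^j\gamma(0)=-\frac12z_{i,j+3}$, up to polynomials in coefficients of $z$ of lower order.

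\vspace{1ex}
\noindent{\bf Step 3: the count.} It follows that
\[
\partial_u^i\partial_v^jE(0)=-V(0)\,z_{i+3,j+1}-U(0)\,z_{i+1,j+3}+\cdots,
\]
where the dots stand for a polynomial in the coefficients of $z$ of order at most $i+j+3$ and in the $(i+j+1)$-jets of $U$ and $V$. Suppose $(U(0),V(0))\neq(0,0)$. For fixed $i+j$, the displayed linear forms in the highest coefficients of $z$ are triangular, hence independent. So the $15$ polynomial equations
\[
\partial_u^i\partial_v^jE(0)=0,\qquad i+j\le4,
\]
have a block triangular Jacobian of rank $15$. They involve the $z_{ij}$ with $3\le i+j\le8$, and the $12$ coefficients of the $5$-jets of $U$ and $V$. Eliminating these $12$ coefficients leaves a semialgebraic set of codimension at least $3$ in the space of the $z_{ij}$.

Locally in the jet space, the Monge chart of Step 2 can be chosen to depend smoothly on the $2$-jet of the immersion. The map from $8$-jets of immersions to the coefficients $z_{ij}$ is then a submersion. Hence, if (H3) fails in $W$, the $8$-jet at some point of $W$ lies in a fixed countable union $Z$ of submanifolds of codimension at least $3$.

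\vspace{1ex}
\noindent{\bf Step 4: the perturbation.} Consider the Fr\'echet space of smooth maps $\eta:M\to\R^3$ which vanish to infinite order on $M\setminus W$. Let $Z'$ be a compact piece of one of the submanifolds of $Z$, and let $W'\subset W$ be a compact set contained in a chart. The condition that $j^8(\alpha+\eta)$ avoids $Z'$ on $W'$ is open. It is also dense, by Sard's theorem applied to the addition of polynomials of degree $8$, multiplied by a cutoff supported in $W$ and equal to $1$ near $W'$. Countably many pairs $(Z',W')$ cover $Z\times W$. By Baire's theorem, there are arbitrarily small $\eta$ for which $\alpha+\eta$ satisfies (H3) in $W$. \hfill$\Box$

\end{document}
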